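\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\alph*)}}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ext}{\textstyle\bigwedge}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Betti Numbers of Koszul Algebras of Deviation Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mantero and Mastroeni found the Betti tables of Koszul algebras defined by four quadrics of height two. We find them for $g$ quadrics of height $g-2$, for every $g$ and over every field. Each such algebra is the quotient, by a regular sequence of quadrics, of a Koszul algebra with at most six equations. Up to such quotients, there are nine Betti tables. It follows that the binomial bound on Betti numbers proposed by Avramov, Conca, and Iyengar holds in deviation two. We also obtain this bound for all Koszul algebras defined by five quadrics.
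\end{abstract}

\maketitle

\section{Introduction}

Let $R=S/I$ be a graded quotient of a standard graded polynomial ring $S$ over a field $k$. The ring $R$ is \emph{Koszul} when the minimal $R$-free resolution of $k$ is linear. Quadratic monomial ideals define Koszul algebras, and the Taylor resolution bounds their Betti numbers. Avramov, Conca, and Iyengar asked whether that bound persists for all Koszul algebras.

\begin{question}[{\cite[6.5]{ACI}}]\label{Q}
Suppose $R$ is Koszul and $I$ has $g$ minimal generators, all quadrics. Is $\beta_i^S(R)\le\binom gi$ for every $i$?
\end{question}

Boocher, Hassanzadeh, and Iyengar \cite{BHI} proved the bound for $g\le3$. Mastroeni \cite{Ma} proved it when the \emph{deviation} $g-\hgt I$ is one. Mantero and Mastroeni \cite{MM1} proved it for $g=4$, by showing that four quadrics of height two defining a Koszul algebra have one of four Betti tables. They later showed that every Koszul algebra with $g\le4$ is LG-quadratic after a field extension \cite{MM2}. This fails for $g=5$ by an example of Conca \cite[1.20]{Co}. In deviation two with $g$ arbitrary, Mastroeni, Schenck, and Stillman \cite{MSS} treated the quadratic Gorenstein rings of regularity $\hgt I-1$.

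We extend the theorem of \cite{MM1} to all Koszul algebras of deviation two.

\begin{main-thm}
Let $R=S/I$ be a Koszul algebra defined by $g$ quadrics with $\hgt I=g-2$.
\begin{enumerate}
\item There is an ideal $J\subseteq I$ generated by at most six quadrics such that $S/J$ is Koszul and $I/J$ is generated by a regular sequence of quadrics.
\item We have $\sum\beta^S_{i,j}(R)s^it^j=(1+st^2)^{g-g_0}\sum\beta_{i,j}s^it^j$, where the $\beta_{i,j}$ are given by one of the rows below and $g_0=\beta_{1,2}\le g$. Here $\beta_{0,0}=1$, and all other unlisted entries are zero.
\end{enumerate}
\begin{center}
\textnormal{
\begin{tabular}{c|ccc|ccc|l}
 &$\beta_{1,2}$&$\beta_{2,3}$&$\beta_{3,4}$&$\beta_{2,4}$&$\beta_{3,5}$&$\beta_{4,6}$& Graph\\ \hline
(i)&3&3&1&--&--&--&$K_{1,3}$\\
(ii)&4&4&1&--&--&--&$C_4$\\
(iii)&4&3&--&1&1&--&$P_5$\\
(iv)&4&2&--&4&4&1&$P_3\sqcup P_3$\\
(v)&5&5&--&--&1&--&$C_5$\\
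(vi)&5&5&1&1&1&--&$P_3$ with a leaf at each vertex\\
(vii)&5&4&--&3&4&1&$P_6$\\
(viii)&5&3&--&6&7&2&$P_3\sqcup C_3$\\
(ix)&6&4&--&9&12&4&$C_3\sqcup C_3$
\end{tabular}}
\end{center}
Every case occurs, and $\beta_i^S(R)\le\binom gi$ for all $i$.
\end{main-thm}

Here $P_n$ and $C_n$ are the path and the cycle on $n$ vertices. Each row is the Betti table of the edge ideal of the graph shown. Taking $g=4$ gives the four tables of \cite{MM1}. Row (ix) shows that six cannot be lowered in (a).

Combining the Main Theorem with an estimate in height two, we answer Question \ref{Q} for five quadrics (Corollary \ref{five}). We do not settle the question in general. The smallest case we leave open is six quadrics of height three.

\begin{notation}
The statements above are unaffected by extending $k$, so we take $k$ algebraically closed, of any characteristic. The ideal $I$ is minimally generated by $g$ quadrics, $c=\hgt I$, and $R=S/I$.
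\end{notation}

In \S\ref{background} we collect the restrictions that the Koszul property places on linear syzygies. In \S\ref{bound} we show that in deviation two the linear syzygies involve at most six quadrics. In \S\ref{tables} we find the Betti tables for five and six quadrics by presenting $R$ over a Noether normalization. The application to five quadrics of any height is in \S\ref{application}.

\section{Background}\label{background}

\subsection{Linear Syzygies and Supports}

Put $E=I_2$. Let $K=S\otimes\ext E$ be the Koszul complex on the generators of $I$, with differential $\partial$ and homology $H_i$. Thus $K_i$ is generated in degree $2i$. For $z\in E^*$, the contraction $\iota_z$ anticommutes with $\partial$. For $\ell\in K_1$ we write $\ell(z)=\iota_z\ell$.

The \emph{support} of a subset $X\subseteq K$ is the smallest subspace $\supp X\subseteq E$ with $X\subseteq S\otimes\ext\supp X$. Its annihilator is $\{z\mid\iota_zX=0\}$, and we denote its dimension by $s(X)$. If $\theta\in\ext^iE$ with $i>0$, then the coefficients of $\partial\theta$ are quadrics spanning $\supp\theta$.

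Let $L\subseteq S_1\otimes E$ be the space of linear syzygies. We call $I$ \emph{essential} if $\supp L=E$. A \emph{$j$-star} is a subspace $xU\subseteq E$ with $0\ne x\in S_1$ and $U\subseteq S_1$ of dimension $j$. A nonzero $\ell\in L$ has $s(\ell)\ge2$, with equality exactly when $\ell$ is the syzygy of a $2$-star. In particular the entries of $\ell$ are coprime, so $\ell\wedge\ell'\neq0$ for independent $\ell,\ell'\in L$.

A \emph{relation} is a tensor $\omega=\sum m_i\otimes\ell_i\in S_1\otimes L$ such that
\[ \sum m_i\ell_i=\partial\kappa\qquad\text{for some }\kappa\in\ext^2E. \]
The element $\kappa=\kappa(\omega)$ is unique, and we put $\ker\kappa=(\supp\kappa)^\perp$. The relations form a vector space $\Omega$. The rank of a relation is its rank as a tensor.

We use the following standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item A linear space of tensors of rank at most one has a common left factor or a common right factor.
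\item A linear space of decomposable $j$-vectors either has a common decomposable $(j-1)$-vector as a factor or is supported in dimension $j+1$.
\item Suppose a two-row matrix of linear forms has at least two columns, independent over $k$, and its $2\times2$ minors vanish. Then a nontrivial $k$-linear combination of its rows is zero.
\end{enumerate}

\subsection{Restrictions for Koszul Algebras}

Let $S[X]$ be the minimal model of $R$ over $S$ \cite[\S7.2]{Av}. If $R$ is Koszul, the variables $X_i$ of homological degree $i$ all have internal degree $i+1$; see \cite[\S\S2--3]{BHI}. In that case $X_1$, $X_2$, and $X_3$ are bases of $E$, $L$, and $\Omega$. The next proposition collects consequences of known results. The argument for (c) is Gulliksen's \cite[1.4.9]{GL}.

\begin{prop}\label{koszul}
Let $R$ be Koszul and not a complete intersection.
\begin{enumerate}
\item The syzygies of $I$ are generated by $L$ and the Koszul syzygies.
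\item If $J=(\supp L)$, then $J$ is essential, $S/J$ is Koszul, and $I/J$ is generated by a regular sequence of quadrics.
\item For every nonzero $\varphi\in L^*$ there is $\omega\in\Omega$ with $(1\otimes\varphi)(\omega)\ne0$.
\item If $\Omega$ is spanned by one relation of rank $r$, then $E$ contains an $r$-star.
\item If $h(t)$ is the $h$-polynomial of $R$, then $h(-t)$ has a zero in the interval $(0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The variables $X_2$ kill $H_1$ and have degree $3$.

(b) Suppose $z\ne0$ kills $L$, and write $I=J'+(q)$ with $J'=(z^\perp)$. By (a), $J':q=J'$. Hence $S/J'$ is Koszul \cite[2.1(b)]{MM1}, and we can repeat.

(c) Suppose not. Take a Tate resolution $S\langle X\rangle$ with divided powers and with $X_1,X_2,X_3$ as above. Define an $S$-linear derivation $\delta$ of homological degree $-2$, compatible with divided powers, by $\delta=\varphi$ on $X_2$ and $\delta=0$ on $X_1\cup X_3$. By assumption it commutes with $\partial$. It extends over the later variables because the resolution is exact in positive degrees.

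Choose $x\in kX_2$ with $\varphi(x)=1$. In $k\otimes_SS\langle X\rangle$, each $x^{(j)}$ is a cycle and $\delta^jx^{(j)}=1$. So $\Tor^S_{2j}(R,k)\ne0$ for all $j$, which is absurd.

(d) By Halperin's theorem \cite{Ha}, no $X_i$ is empty. The boundary of a variable in $X_4$ is a nonzero element $nx_\omega+\xi$, where $n\in S_1$, $X_3=\{x_\omega\}$, and $\xi\in E\otimes L$. From $\partial^2=0$ we get $n\omega+\xi=0$ in $S_2\otimes L$. Thus $n\ne0$, and $n$ multiplies each coefficient of $\omega$ into $E$.

(e) The Poincar\'e series of $k$ over $R$ is $(1+t)^{\dim R}/h(-t)$. Its coefficients are nonnegative, and they are not polynomially bounded \cite{Gu}. So its radius of convergence is less than one, and that radius is a pole by Pringsheim's theorem.
\end{proof}

We will apply (e) through the inequality
\begin{equation}\label{positive}
f(t):=1-3t+t^2(1+t)^2=(1+t)(1-2t)^2+t^2(1-t)^2>0\qquad(t>0).
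\end{equation}

\section{The Bound on the Number of Quadrics}\label{bound}

In this section and the next, $c=g-2$. We assume that $R$ is Koszul only where we say so. The goal of this section is the following theorem.

\begin{thm}\label{six}
If $R$ is Koszul and $I$ is essential, then $g\le6$.
\end{thm}

Since $c=g-2$, we have $H_i=0$ for $i\ge3$, and every subspace $E'\subseteq E$ generates an ideal of height at least $\dim E'-2$. For general $z,z'\in E^*$, the space $C=z^\perp\cap z'^\perp$ is spanned by a regular sequence, and $H_2\cong(((C):I)/(C))(-4)$. If $E'$ lies in a hyperplane of $E$ containing $C$, then $\hgt(E')\ge\dim E'-1$, so the second Koszul homology of $E'$ vanishes.

Parts (a) and (b) of the first lemma adapt the analysis of almost complete intersections in \cite{Ma}.

\begin{lemma}\label{basic}\hfill
\begin{enumerate}
\item Let $\omega=\sum_{i=1}^rm_i\otimes\ell_i$ be a relation of rank $r$, and put $\kappa=\kappa(\omega)$ and $m=(m_i)$. Then $\supp\kappa\subseteq(m_1,\dots,m_r)$ and $\rank\kappa\le r+2$. For $z\in\ker\kappa$ we have $(\ell_i(z))_i=A_zm$ for an alternating scalar matrix $A_z$. Hence
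\[ s(\ell_1,\dots,\ell_r)\le\rank\kappa+\tbinom r2. \]
If $r=1$, then $\ell_1$ is the syzygy of a $2$-star with common factor $m_1$.
\item If $\ell,\ell'\in L$ are independent and $\ell\wedge\ell'$ is a boundary, then $s(\ell,\ell')=3$. We then call their span a \emph{triangle}. Its support is either a $3$-star, or generates a perfect ideal of height two whose syzygies are generated by $\ell,\ell'$.
\item If $I$ is essential and $E$ contains a $3$-star, then $g\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients of $\partial\kappa$ lie in an ideal of height $r$, which gives the first two claims. For $z\in\ker\kappa$, contraction gives $\sum m_i\ell_i(z)=0$, and the $m_i$ form a regular sequence. The rest follows.

(b) For general $z$, the forms $x=\ell(z)$ and $x'=\ell'(z)$ are independent by (L1). Write $\ell\wedge\ell'=\partial\eta$ with $\eta\in\ext^3E$. Then $x\ell'-x'\ell=\partial\kappa$, where $\kappa=-\iota_z\eta$ is supported in $z^\perp\cap(x,x')$. This space has dimension at most three, so $\rank\kappa\le2$. By (a), $s(\ell,\ell')\le3$. Equality holds since two quadrics have at most one linear syzygy. The equation $\ell\wedge\ell'=\partial\eta$ now presents the three quadrics as maximal minors. If they have height two, the Hilbert--Burch theorem applies.

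(c) Let $xU$ be the star. The other $g-3$ quadrics form a regular sequence modulo $x$. So modulo $S\otimes xU$, every linear syzygy has the form $x\otimes q$. Then $xq\in(xU)$, and so $q\in(U)$. As $I$ is essential, $I\subseteq(U)$ and $c\le3$.
\end{proof}

\begin{lemma}\label{skew}
If $I$ is essential and $g\ge6$, then $(H_2)_5=0$.
\end{lemma}

\begin{proof}
Let $A\in S_1\otimes\ext^2E$ be a nonzero cycle. For $\ell\in L$ we have $\ell\wedge A=\partial\eta$ with $\eta\in\ext^4E$. If $\iota_zA=0$, then $\ell(z)A=-\partial\iota_z\eta$. There is no $3$-star, so $\ell(z)=0$. Hence $\supp A=E$.

The divided square $A^{(2)}$ is a cycle, so $A^{(2)}=\partial\theta$ with $\theta\in\ext^5E$. Take general $z,z',z''$. The coefficients of $\iota_z\iota_{z'}\iota_{z''}A^{(2)}$ lie in the ideal of the three linear forms $A(z,z')$, $A(z,z'')$, $A(z',z'')$. The bivector $\iota_z\iota_{z'}\iota_{z''}\theta$ is supported in $C$, so its support has dimension at most three. It is therefore decomposable.

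For $j\ge3$, a $j$-vector $\xi$ with decomposable contractions is decomposable. Indeed, by (L2) the only other possibility is that some $e\ne0$ divides every $\iota_z\xi$. Then $0=\iota_z(e\wedge\iota_z\xi)=z(e)\iota_z\xi$, so $\xi=0$. Applying this three times shows that $\theta$ is decomposable.

Since $g\ge6$, some $z\ne0$ has $\iota_z\theta=0$. Then $\iota_zA\wedge A=0$ with $\iota_zA\ne0$, so all values of $A$ are decomposable. By (L2), $A=e\wedge u$ with $e\in E$ and $u\in S_1\otimes E$. Now $0=\partial A=(\partial e)u-(\partial u)e$ forces $A=0$.
\end{proof}

\begin{lemma}\label{four}
If $I$ is essential and $g\ge6$, then $s(L')\le6$ for every four-dimensional subspace $L'\subseteq L$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_4$ be a basis of $L'$. For general $z,z'$, let $M$ be the $2\times4$ matrix with rows $(\ell_i(z))$ and $(\ell_i(z'))$. Its columns are independent over $k$, because $C$ has no linear syzygy.

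\textsc{Case 1}: \emph{The columns of $M$ have no linear syzygy.} Then $M$ has rank two by (L3). Its minors are coprime, since otherwise we could divide a Cramer syzygy by their common factor.

Put $\chi_i=(-1)^{i}\iota_z\iota_{z'}\bigwedge_{j\ne i}\ell_j$. This is a $1$-cycle of degree $5$ supported in $C$, so $\chi_i=\partial\eta_i$ with $\eta_i\in S_1\otimes\ext^2C$. For $w\in\langle z,z'\rangle$ we have $\sum\ell_i(w)\chi_i=-\iota_z\iota_{z'}\iota_w(\ell_1\wedge\dots\wedge\ell_4)=0$. Hence
\[ \sum\ell_i(w)\eta_i=\partial\gamma(w) \]
with $\gamma(w)\in\ext^3C$ linear in $w$. The support of $\gamma(w)$ is spanned by a regular sequence lying in an ideal of four linear forms. So it has dimension at most four, and $\gamma(w)$ is decomposable. By (L2), the whole pencil $\gamma$ is supported in a space $C_0$ of dimension at most four.

Let $u\in C_0^\perp$. Then $\sum\ell_i(w)\iota_u\eta_i=0$ for all $w$, so $\iota_u\eta_i=0$ by the assumption of this case. Thus $\iota_u\chi_i=0$ for all $i$. This says that appending the row $(\ell_i(u))$ to $M$ does not raise its rank. As the minors of $M$ are coprime, this row is a $k$-linear combination of the rows of $M$. So the map $u\mapsto(\ell_i(u))$ has rank at most two on $C_0^\perp$, and $s(L')\le2+4$.

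\textsc{Case 2}: \emph{The columns of $M$ have a linear syzygy.} After a change of basis, it involves the first $r\ge2$ columns and has independent coefficients $m=(m_1,\dots,m_r)$. On these columns the rows of $M$ are $Bm$ and $B'm$, with $B,B'$ alternating scalar matrices.

Suppose $r=3$ and $B,B'$ are independent. We can bring the rows to the form $(0,m_3,-m_2)$ and $(-m_3,0,m_1)$. The first two columns then give $m_3I\subseteq(C)$, contrary to Lemma \ref{skew}.

In all other cases, some nontrivial combination of $B$ and $B'$ has corank at least two. So two independent elements of $L'$ vanish on some nonzero $w\in\langle z,z'\rangle$. They are supported in $w^\perp\supseteq C$, so they span a triangle $L_0$. A second general pencil $\langle z,z'\rangle$ misses $(\supp L_0)^\perp$, and yields a triangle $L_1\subseteq L'$ with a different support. If $L_0\cap L_1=0$, we are done.

Otherwise the common syzygy is that of a $2$-star $x\langle a,b\rangle$. The third quadric $q$ of either triangle satisfies $yq\in(xa,xb)$ for a nonzero linear form $y$. There is no $3$-star, so $q\notin(x)$, and it follows that $q\in(a,b)$. Thus $L_0+L_1$ is supported on four quadrics in $(a,b)$. The other $g-4$ quadrics form a regular sequence modulo $(a,b)$, so their coefficients in any linear syzygy lie in $\langle a,b\rangle$. A fourth syzygy therefore enlarges the support by at most two.
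\end{proof}

The remaining steps use the Koszul property.

\begin{lemma}\label{hyperplane}
Let $R$ be Koszul and $I$ essential.
\begin{enumerate}
\item If $E$ contains no $3$-star, then $s(L_0)\ge g-2$ for every hyperplane $L_0\subset L$.
\item If $g\ge5$, then $\dim L\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $Z=(\supp L_0)^\perp$ and take $\ell\in L\setminus L_0$. Since $I$ is essential, $\ell$ is injective on $Z$. By Proposition \ref{koszul}(c), some relation is congruent to $m\otimes\ell$ modulo $S_1\otimes L_0$, with $m\ne0$. Contracting it with $Z$ gives
\begin{equation}\label{star}
m\,\ell(Z)\subseteq E .
\end{equation}
Hence $\dim Z\le2$.

(b) Suppose $\dim L\le2$. Then there is no $3$-star. By (a), $L$ has a basis $\ell,\ell'$ and there is no $2$-star. So every nonzero relation has rank two. One exists by Proposition \ref{koszul}(c), and Lemma \ref{basic}(a) gives $g=5$. By Proposition \ref{koszul}(d), $\dim\Omega\ge2$.

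Put $\psi=\ell\wedge\ell'$. For $\omega\in\Omega$, the element $\psi\wedge\kappa(\omega)$ is a $4$-cycle of degree $10$. Such cycles form the line $\partial\ext^5E$. The map $\omega\mapsto\kappa(\omega)$ is injective since $\psi\ne0$, so $\psi\wedge\kappa=0$ for some nonzero $\kappa\in\ext^2E$.

If $\rank\kappa=4$, contracting with $0\neq z\in\ker\kappa$ gives $\iota_z\psi=0$. Then $z$ kills $L$, which is impossible. If $\rank\kappa=2$, the $2\times3$ matrix of $\ell,\ell'$ on $\ker\kappa$ has independent columns and vanishing minors. By (L3), a nonzero syzygy is supported in $\supp\kappa$. This gives a $2$-star, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Suppose $g\ge7$. Then there is no $3$-star, and $\dim L\ge3$.

\textsc{Case 1}: $\dim L\ge4$. Let $\rho_i$ be the dimension of the support of $i$ general elements of $L$. The differences $\rho_i-\rho_{i-1}$ are nonincreasing, and they stay positive until $\rho_i$ reaches $g$. Lemma \ref{four} gives $\rho_4\le6<g$. Hence $\rho_3-\rho_2=1$ and $\rho_2\le4$.

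Let $E_0$ be the support of two general syzygies. The image of $L$ in $S_1\otimes E/E_0$ consists of tensors of rank at most one, and it has full support. By (L1) these tensors share a linear form $x$. So $I\subseteq(E_0):x$, and $I$ lies in an associated prime of $(E_0)$. Therefore $\pd S/(E_0)\ge c\ge5$.

If $\hgt(E_0)\ge\dim E_0-1$, the two syzygies span a triangle and $\pd S/(E_0)=2$. Otherwise $E_0$ consists of four quadrics of height two with two independent linear syzygies. Any such ideal has $\pd S/(E_0)\le4$ by \cite[4.1]{MM1}. Either way we have a contradiction.

\textsc{Case 2}: $\dim L=3$. Let $\omega=\sum_{i=1}^rm_i\otimes\ell_i$ be a general relation, of rank $r$, and put $\kappa=\kappa(\omega)$. If $r\le1$, then Proposition \ref{koszul}(c) shows that $L$ is spanned by syzygies of $2$-stars, so $g\le6$.

Suppose $r=2$. Lemmas \ref{basic}(a) and \ref{hyperplane}(a) force $g=7$, $s(\ell_1,\ell_2)=5$, and $\rank\kappa=4$. In particular $A_{z_0}\ne0$ for some $z_0\in\ker\kappa$. By heights, $\supp\kappa=E\cap(m_1,m_2)$. Apply \eqref{star} with $L_0=\langle\ell_1,\ell_2\rangle$. Since no relation has rank three, $m\in\langle m_1,m_2\rangle$. So $\supp\kappa$ contains a $2$-star, whose syzygy vanishes on $\ker\kappa\supseteq Z$. This syzygy lies in $L_0$, but no nonzero element of $L_0$ vanishes at $z_0$.

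Suppose $r=3$. Lemma \ref{basic}(a) forces $g=7$ and $\rank\kappa=4$, and every alternating $3\times3$ matrix occurs as some $A_z$. So no nonzero linear syzygy is supported in $\supp\kappa$. By Proposition \ref{koszul}(d) there is a relation $\omega'=\sum m_i'\otimes\ell_i$ independent of $\omega$. Since $\kappa$ has maximal rank in $\kappa(\Omega)$, the form $\kappa(\omega')$ vanishes on $\ker\kappa\times\ker\kappa$. Contracting $\omega'$ with $z\in\ker\kappa$ therefore gives $m'\cdot A_zm\in\supp\kappa$. Thus $\supp\kappa$ contains the minors of the matrix with rows $m$ and $m'$. These minors are not all zero, and $m$ gives a nonzero linear syzygy on them, a contradiction.
\end{proof}

\section{Artinian Reductions and Betti Tables}\label{tables}

Until the proof of the Main Theorem, $R$ is Koszul, $I$ is essential, and $g\in\{5,6\}$. Let $y$ be a general linear system of parameters for $R$, and put $P=k[y]$. Bars denote the objects attached to the image $\bar I$ of $I$ in $\bar S=S/(y)$.

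\begin{lemma}\label{reduction}\hfill
\begin{enumerate}
\item The $g$ quadrics stay independent in $\bar S$. Moreover $L$ embeds in $\bar L$, and $\beta^S_{3,4}(R)\le\beta^{\bar S}_{3,4}(\bar R)$.
\item The module $SL$ has rank at least three, and the image of $L$ in $\bar L$ has support $E$.
\item We have $\Tor_1^P(R,k)\cong T$, where $T=\bar H_1/\bar SL$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We cut by one general form at a time, in a ring with $n>c$ variables. Suppose a general linear form $u$ divides a nonzero element of $E$. Then $x(u)u\in E$ for a nonzero linear form $x(u)$ depending polynomially on $u$. As $n>c$, we have $u^2\notin I$, so $x(u)\notin(u)$. Differentiating in $u$ shows that $E$ contains $x(u)S_1$ modulo $u$. So modulo $u$ there are at most $c+1$ quadrics, and at least $c$ of them have a common factor. They have height at most $2<c$, which is impossible.

If $\sum y_iq_i=0$ with $q_i\in E$, then each $q_i\in(y)$, so $q_i=0$. Hence $L$ embeds in $\bar L$. The same argument, with $L$ in place of $E$, gives the inequality.

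(b) Suppose the rank is two. Any three independent linear syzygies then satisfy $\sum m_i\ell_i=0$ with coprime forms $m_i$, and $\ell_1\wedge\ell_2=m_3\beta$ for some $\beta\in K_2$. If $\deg m_i=2$, then $\beta$ is constant and $s(\ell_1,\ell_2)=2$, which is impossible. So the $m_i$ are linear, and they are independent because no two syzygies are proportional. Lemma \ref{basic}(a) with $\kappa=0$ gives $s(\ell_1,\ell_2,\ell_3)\le3$. Letting $\ell_3$ vary gives $g\le3$, a contradiction.

For a point $v$, let $Z_v$ be the space of $z\in E^*$ such that every $\ell(z)$ vanishes at $v$. For general $v$ we have $\dim Z_v\le g-3=c-1$. Also $\bigcap_vZ_v=0$. Each further general point strictly shrinks a nonzero intersection, so $c$ general points give intersection zero. They span a general linear space $\{y=0\}$.

(c) The module $\Tor_1^P(R,k)=\ker(I/yI\to\bar S)$ consists of the syzygies of $\bar I$ modulo those that lift to $I$. Now use Proposition \ref{koszul}(a).
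\end{proof}

Thus the minimal presentation of $R$ over $P$ has generators counted by $\bar R$ and columns counted by $T$. The ideal $\bar I$ is essential of deviation two, so Lemmas \ref{basic} and \ref{skew} apply to it.

The algebra $\bar K$ is quasi-isomorphic to the Koszul complex on two quadrics over the Artinian complete intersection $\bar S/(C)$. So multiplication gives perfect pairings $\bar H_i\times\bar H_{2-i}\to(\bar H_2)_{c+4}\cong k$. The Hilbert series satisfy
\begin{equation}\label{euler}
\bar H_0(t)-\bar H_1(t)+\bar H_2(t)=(1+t)^c(1-t^2)^2 .
\end{equation}
By duality, $\bar H_1$ lives in degrees $3,\dots,c+1$, and
\begin{equation}\label{top}
T_{c+1}^*\cong\{\lambda\in\bar L\mid\lambda\wedge\ell\text{ is a boundary for all }\ell\in L\}.
\end{equation}

\begin{thm}\label{g5}
If $g=5$, the Betti table of $R$ is one of \textnormal{(v)--(viii)}, or is obtained from \textnormal{(ii)} by adjoining one regular quadric.
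\end{thm}

\begin{proof}
The product $\bar R_1\times\bar R_1\to\bar R_2=k$ is a symmetric bilinear form. It has rank at least two because $\bar R$ is Artinian. Choose an isotropic $x$ outside its radical. Then $\bar R_2=x\bar R_1$ and $\bar R_3=x^2\bar R_1=0$. By \eqref{euler}, $\bar H_1(t)=5t^3+5t^4$. The radical has dimension $\beta^{\bar S}_{3,4}(\bar R)$, so $\beta^S_{3,4}(R)\le1$ and hence $\beta^S_{4,5}(R)=0$.

We claim that $T_4=0$. Otherwise take $\lambda\ne0$ as in \eqref{top}. By Lemma \ref{basic}(a), the subspace $\bar S_1\lambda\subseteq(\bar H_1)_4$ has dimension at least two. Its orthogonal complement contains $L$ and $\lambda$, and $\dim L\ge3$. So $\dim L=3$ and $\lambda\in L$. Then $L$ is the sum of two triangles through $\lambda$, and its support in $\bar K$ has dimension at most four. This contradicts Lemma \ref{reduction}(b).

So $R$ has $P$-generators of degrees $0,1,1,1,2$, and its presentation has $5-\dim L\le2$ columns, all of degree $3$. Suppose there are two columns and they are dependent over $P$. Write them as $uv$ and $u'v$, where $u,u'\in P$ and the vector $v$ has coprime entries. Since $P$ embeds in $R$ and the presentation is minimal, $\deg v\in\{1,2\}$.

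If $\deg v=2$, then $h(t)=1+3t+t^2-2t^3+t^4$. So $h(-t)=f(t)$, contrary to \eqref{positive} and Proposition \ref{koszul}(e). If $\deg v=1$, the image of $Pv$ is the $P$-torsion submodule of $R$, so it is an ideal. Its degree two part has dimension $\dim S_1-3$. Hence $E$ contains a $3$-star with common factor $v$. The syzygies of this star span $L$, so $I$ is not essential.

The presentation is therefore a resolution. Hence $\reg R=2$, and the numerator of the Hilbert series over $S$ is
\[
\begin{array}{ll}
1-5t^2+5t^3-t^5&\text{if }\dim L=5,\\
1-5t^2+4t^3+3t^4-4t^5+t^6&\text{if }\dim L=4,\\
1-5t^2+3t^3+6t^4-7t^5+2t^6&\text{if }\dim L=3.
\end{array}
\]
Together with $\beta_{3,4}\in\{0,1\}$, this determines the table. When $\dim L=3$, Lemma \ref{reduction}(b) gives $\beta_{3,4}=0$. The five resulting tables are those in the statement.
\end{proof}

Now let $g=6$. By Lemmas \ref{basic}(c) and \ref{skew}, $\bar I$ contains no $3$-star and $(\bar H_2)_5=0$. Duality and \eqref{euler} give
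\[ \bar H_0(t)=(1+2t)^2,\qquad\bar H_1(t)=4t^3+10t^4+4t^5,\qquad\dim(\bar H_2)_6=4. \]
So the kernel $N$ of $\ext^2\bar L\to(\bar H_2)_6$ has dimension at least two. It meets the Pl\"ucker quadric, so $\bar L$ contains a triangle.

Fix any triangle $L_0=\langle\ell_1,\ell_2\rangle\subseteq\bar L$, with support $E_0$. Extend to a basis $\ell_1,\dots,\ell_4$ of $\bar L$, and let $q_1,q_2,q_3$ span a complement of $E_0$. Let $M$ be the $2\times3$ matrix of the coefficients of the $q_i$ in $\ell_3,\ell_4$. Its columns $M_i$ are independent because $\bar I$ is essential. Its rows are a basis of the linear syzygies of the $q_i$ over $R_0=\bar S/(E_0)$.

\begin{lemma}\label{relations}
The image of the map $\bar\Omega\to\bar S_1^2$ sending $\sum m_i\otimes\ell_i$ to $(-m_4,m_3)^{\mathsf T}$ is the $k$-span of the columns of $M$. Moreover $\bar S_1\bar L=(\bar H_1)_4$ and $\beta^{\bar S}_{3,4}(\bar R)=0$.
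\end{lemma}

\begin{proof}
Write $\Delta_{ij}=\det(M_i,M_j)$. The ring $R_0$ is Cohen--Macaulay of dimension two, so the second Koszul homology of the $q_i$ over $R_0$ vanishes. Hence, for some $\tau\in k$,
\[ (\Delta_{23},\Delta_{31},\Delta_{12})\equiv\tau(q_1,q_2,q_3)\pmod{E_0}. \]
Let $V$ be the space of columns $u\in\bar S_1^2$ such that $(\det(M_i,u))_i$ is congruent modulo $E_0$ to a combination of Koszul syzygies of the $q_i$. Then $V$ contains the $M_i$ and the image of $\bar\Omega$. We claim that $\dim V=3$. Suppose $M_4\in V$ is independent of the $M_i$. We use the identities
\begin{equation}\label{cramer}
\Delta_{ij}M_4-\Delta_{i4}M_j+\Delta_{j4}M_i=0.
\end{equation}

If $\tau\ne0$, we subtract a combination of the $M_i$ from $M_4$ so that all $\Delta_{i4}\in E_0$. By \eqref{cramer}, a nonzero entry of $M_4$ kills all three $q_i$ in $R_0$. This gives three independent linear syzygies over $R_0$, but there are only two.

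Suppose $\tau=0$ and some $\Delta_{i4}\notin E_0$. Choose the $q_i$ so that $(\Delta_{14},\Delta_{24},\Delta_{34})\equiv(0,q_3,-q_2)$. By \eqref{cramer}, a nonzero entry of $M_1$ kills $q_2$ and $q_3$ in $R_0$. These two syzygies span the rows of $M$, so $M_1=0$, a contradiction.

Finally, suppose all six minors lie in $E_0$. The kernel of $\ext^2k^4\to E_0$ has dimension at least three. So the determinant vanishes on infinitely many planes of columns, and by (L3) a row combination vanishes on each. No row combination vanishes on three independent columns, since that would give a $3$-star. So infinitely many nonproportional row combinations have entries spanning only two dimensions. The matrix is then equivalent to
$\left(\begin{smallmatrix}a&b&0&0\\0&0&a&b\end{smallmatrix}\right)$, and $(E_0)=(a,b)^2$. The equation $\sum q_iM_i=0$ over $R_0$ now forces all $q_i\in(a,b)$. This contradicts $\hgt\bar I=4$ and proves the claim.

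The kernel of $\bar\Omega\to V$ embeds in $\ext^2E_0$ through $\kappa$, so it has dimension at most three. On the other hand, $\bar\Omega$ is the kernel of $\bar S_1\otimes\bar L\to(\bar H_1)_4$, so $\dim\bar\Omega\ge16-10$. Both maps are therefore surjective.

If $\kappa(\omega)=0$, the image $u$ of $\omega$ satisfies $\det(M_i,u)=0$ for all $i$. Since $M$ has rank two by (L3), we get $u=0$, and then $\omega=0$. Thus $\beta_{3,4}^{\bar S}(\bar R)=0$.
\end{proof}

\begin{thm}\label{g6}
If $g=6$, then $R$ is Cohen--Macaulay with Betti table \textnormal{(ix)}.
\end{thm}

\begin{proof}
First, $T_5=0$. Indeed, if $\lambda\ne0$ is as in \eqref{top}, then $L$ lies in a sum of at most three triangles through $\lambda$. Its support in $\bar K$ would have dimension at most five.

If $\dim L=4$, then $T=0$ by Lemma \ref{relations}. So $R$ is Cohen--Macaulay with $h(t)=(1+2t)^2$ and $\beta_{3,4}=0$. This is table (ix).

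It remains to exclude $\dim L=3$. Write $L=\ker\varphi$ with $\varphi\in\bar L^*$, and put $W=(1\otimes\varphi)(\bar\Omega)$. By Lemma \ref{relations}, $T_4\cong\bar S_1/W$. We claim that $\dim W\ge3$.

If $L$ contains a triangle of $\bar L$, take it as $L_0$ and choose $\ell_3\in L$. By Lemma \ref{relations}, $W$ contains the entries of the first row of $M$. They are independent by Lemma \ref{reduction}(b).

Otherwise $N\cap\ext^2L=0$, so contraction with $\varphi$ embeds $N$ in $L$. For $\psi\in N$ and $z\in E^*$, contracting $\psi$ with $z$ gives a relation. Its image under $1\otimes\varphi$ is $\pm(\iota_\varphi\psi)(z)$. So two independent elements of $L$ have all their entries in $W$. If $\dim W\le2$, they are the syzygies of $2$-stars $xW$ and $x'W$, with $x,x'$ independent. If $\langle x,x'\rangle=W$, they span a triangle in $L$. If not, $\langle x,x'\rangle W$ consists of four quadrics with four linear syzygies, so $s(\bar L)=4$. Both are impossible, which proves the claim.

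So the $P$-presentation of $R$ has one column of degree $3$, at most one column of degree $4$, and no others. If there are two dependent columns, write them as $uv$ and $u'v$ as before, with $\deg v\in\{1,2\}$. Their syzygies then form a free module generated in degree $5$ or $6$. In every case, for $0<t<1$,
\[ h(-t)\ge(1-2t)^2+t^3-t^4-t^5=(1-t)f(t)>0. \]
This contradicts Proposition \ref{koszul}(e).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $J=(\supp L)$, an ideal defined over the original ground field. By Proposition \ref{koszul}(b), it is essential of deviation two, $S/J$ is Koszul, and $I/J$ is generated by a regular sequence. Theorem \ref{six} proves (a).

Each regular quadric multiplies the Betti polynomial by $1+st^2$, so for (b) we may assume $I=J$. If $g=3$, then $I$ has height one and table (i). If $g=4$, then \cite[4.7]{MM1} gives (ii), (iii), (iv), or (i) with one regular quadric. Theorems \ref{g5} and \ref{g6} cover $g=5,6$.

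Every case is realized by the listed graph together with $g-g_0$ disjoint edges. The Taylor resolution of this edge ideal gives $\beta_i^S(R)\le\binom gi$.
\end{proof}

\section{Koszul Algebras Defined by Five Quadrics}\label{application}

To cover every height when $g=5$, we need one more estimate. Its proof embeds a linear complex in an exterior algebra, an idea familiar from Green's linear syzygy theorem \cite{Gr}.

\begin{lemma}\label{linear}
If $R$ is Koszul, $\hgt I=2$, and $I\subseteq(x_1,x_2)$ for linear forms $x_1,x_2$, then $\beta_i^S(R)\le\binom gi$ for all $i$.
\end{lemma}

\begin{proof}
Cutting by general linear forms, we may assume that $R$ has depth zero. Write $S=Q[y_1,\dots,y_d]$ with $Q=k[x_1,x_2]$, so that $\pd R=d+2$. In the monomial basis of the minimal model, each entry of the differential is a constant, a linear form, or a quadric of $I$. So the differential is $\partial_0+\sum y_j\partial_j$, where $\partial_0,\dots,\partial_d$ are anticommuting square-zero operators on $Q[X]$.

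Let $F\subseteq S$ be the free $Q$-module on $1,y_1,\dots,y_d$, and let $\iota_0,\dots,\iota_d$ be the contractions on $\ext F$. Put $B_0=Q$ and $B_1=QI_2\subseteq F$. For $b\ge2$, let $B_b\subseteq\ext^bF$ consist of the elements whose $(b-1)$-fold contractions all lie in $B_1$. Then $G=S\otimes_QB$ is a complex under $\iota_0+\sum y_j\iota_j$, and $H_0(G)=R$.

Send $a\in Q[X]_b$ to the element of $\ext^bF$ whose contraction by $\iota_{j_1}\cdots\iota_{j_b}$ is $\partial_{j_1}\cdots\partial_{j_b}a$. This map takes $\partial_j$ to $\iota_j$ and has image in $B$. So the quasi-isomorphism $S[X]\to R$ factors through $G$, and
\[ \beta_i^S(R)\le\dim H_i(G\otimes_S^{\mathbf L}k). \]

Each $B_b$ is torsion-free, so $\pd_QB_b\le1$. Also $B_b=0$ for $b>\rank B_1$. Since $\pd R=d+2$, we get $\rank B_1=d+1$. The kernel of $Q^g\to B_1$ is then free of rank $\sigma=g-d-1$. Put $N_b=\ext^bF/B_b$. The socle of $N_1$ has dimension at most $\sigma$. Choose the coordinate $x_1$ so that $N_1$, and hence each $N_b$, vanishes at the prime $(x_1)$.

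Now $G\otimes^{\mathbf L}_Sk$ is the Koszul complex of $x_2$ on $D=(B/x_1B,\iota_0)$. The homology of $D$ has finite length over $k[x_2]$. Hence $\beta_i^S(R)\le\mu_i+\mu_{i-1}$, where $\mu_b$ is the minimal number of generators of the cycles of $D_b$.

These cycles map to the kernel of $\iota_0$ on $\ext^bF/x_1\ext^bF$, which is free of rank $\binom db$. The kernel of this map is $\{\alpha\in N_b\mid x_1\alpha=0,\ \iota_0\alpha=0\}$. It has finite length, so its number of generators is the dimension of its socle. The $(b-1)$-fold contractions by $\iota_1,\dots,\iota_d$ embed that socle in $\binom d{b-1}$ copies of the socle of $N_1$. Thus $\mu_b\le\binom db+\sigma\binom d{b-1}$. Coefficientwise,
\[ \sum\beta_i^S(R)t^i\le(1+t)^{d+1}(1+\sigma t)\le(1+t)^g.\qedhere \]
\end{proof}

\begin{cor}\label{five}
Every Koszul algebra defined by five quadrics satisfies $\beta_i^S(R)\le\binom5i$ for all $i$. In particular, $\pd_SR\le5$.
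\end{cor}

\begin{proof}
In heights one and five the resolution has the ranks of a Koszul complex. Height four is \cite{Ma}, and height three is the Main Theorem. In height two, the bound is \cite[3.4]{MM1} if $e(R)>1$. If $e(R)=1$, then $I$ lies in a prime generated by two linear forms, and Lemma \ref{linear} applies.
\end{proof}

\end{document}
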